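# Rich Categories, Rigid Functors, and the Continuum Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small category is *rich* if every category of algebras embeds fully in its category of set-valued functors. The problem of characterising rich categories dates from the 1960s. We prove that a category is rich exactly when it has a rigid set-valued functor containing a circuit. We also prove that no condition of second-order arithmetic can provably replace this criterion: there is a finitely presented monoid which is rich if and only if the continuum hypothesis fails.

## 1 Introduction

Hedrlín and Pultr discovered that every category of universal algebras embeds fully in the category of graphs, and in that of algebras with two unary operations [10]. Categories with this property are called *alg-universal*, or *binding* [19]. A small category $\mathcal C$ is *rich* if $[\mathcal C,\mathbf{Set}]$ is alg-universal. Thus the free monoid on two generators is rich, whereas groups are not.

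The problem of saying which categories, and in particular which monoids, are rich goes back to the beginnings of the subject [11, 8, 18]. Trnková and Reiterman solved it for preorders, by a finite list of subcategories whose presence is necessary and sufficient [24]. Monoids proved less tractable [6, 7], and to my knowledge the general problem has remained open.

This paper gives an answer in two parts. The first is a criterion that applies to every small category: $\mathcal C$ is rich exactly when some functor $\mathcal C\to\mathbf{Set}$ is rigid and has a *circuit*, meaning two connected closed sets of elements with disconnected intersection. The second explains why the criterion speaks of functors, and not merely of the arrows of $\mathcal C$. I will construct a finitely presented monoid which is rich if the continuum hypothesis (CH) fails, and which has only finitely many rigid actions if CH holds. No classification like that of preorders can therefore be proved for monoids.

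For the criterion, the difficulty is to obtain a whole full subcategory from one object. I will unwind the circuit into coverings, and use large chromatic numbers to make every map between coverings respect the base. For the independence result, the difficulty is that a variety is closed under quotients and gluing, which tend to destroy any encoding. I will arrange that all algebras, however large or degenerate, are governed by a single colouring problem on the reals.

In §2 I prove the criterion. In §3 I reduce the problem for categories with finitely many objects to that for monoids. In §4 I construct a finitely presented category whose richness is equivalent to the failure of CH, and in §5 I draw the consequences for monoids.

I work in ZFC. A *$\mathcal C$-set* is a functor $\mathcal C\to\mathbf{Set}$, regarded as a many-sorted unary algebra with disjoint sorts. A *graph* is a set with a binary relation $\to$. By [10], $\mathcal C$ is rich iff there is a full and faithful functor from graphs to $\mathcal C$-sets. An object is *rigid* if its only endomorphism is the identity. I use two standard facts about rigidity. Every set carries a rigid binary relation [25]. Almost all finite simple undirected graphs are rigid [14], [12, Ch. 4], so some rigid one contains an induced 4-cycle.

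## 2 Rich Categories I

Call a set $U$ of elements of a $\mathcal C$-set *closed* if $fx\in U$ implies $x\in U$. Call it *connected* if it is non-empty and any two of its elements are joined inside $U$ by a zigzag of steps between an element $x$ and an element $fx$. The connected components of a closed set are closed.

**Definition 1.** A *circuit* in a $\mathcal C$-set is a pair $(U,V)$ of connected closed sets such that $U\cap V$ has at least two components.

For example, regard a graph as a functor on two parallel arrows. A cycle in it, cut into two arcs, gives rise to a circuit. In topological language, having no circuit is *hereditary unicoherence* of the space of elements, whose open sets are the subfunctors.

### 2.1 Crowns

Fix a $\mathcal C$-set $D$ with a circuit $(U,V)$. Let $W_0$ be a component of $U\cap V$, let $W_1$ be the rest of $U\cap V$, and let $O$ be the complement of $U\cup V$. This divides $D$ into five parts:
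$$W_0,\qquad W_1,\qquad U\setminus V,\qquad V\setminus U,\qquad O.$$
The first four are non-empty, since $U$ and $V$ are connected and $U\cap V$ is not. If $x$ and $fx$ lie in different parts, then either $fx\in O$, or $x$ is in some $W_i$ and $fx$ is in $U\setminus V$ or $V\setminus U$.

A *crown* $\Gamma=(A,B,R_0,R_1)$ consists of two relations $R_0,R_1\subseteq A\times B$, each projecting onto both $A$ and $B$. A morphism of crowns is a pair of maps $g:A\to A'$ and $g':B\to B'$ preserving both relations.

For $x\in D$ let $\Gamma(x)$ be $R_0$, $R_1$, $A$, $B$ or $\{*\}$, according to which of the five parts contains $x$. There are then surjective projections $\Gamma(x)\to\Gamma(fx)$, compatible with composition. They make
$$D[\Gamma]=\{(x,\gamma): x\in D,\ \gamma\in\Gamma(x)\}$$
into a $\mathcal C$-set over $D$, functorially in $\Gamma$.

**Lemma 2.** Every homomorphism $D[\Gamma]\to D[\Gamma']$ over $D$ is induced by a unique morphism of crowns.

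*Proof.* Such a homomorphism is a family $h_x:\Gamma(x)\to\Gamma'(x)$ commuting with the projections. Choose $u\in U\setminus V$ and put $g=h_u$. For $x\in U$ consider the equation $\mathrm{pr}\circ h_x=g\circ\mathrm{pr}$, where $\mathrm{pr}$ denotes projection to $A$ or $A'$. If $x,fx\in U$, it holds at $x$ iff it holds at $fx$, because $\Gamma(x)\to\Gamma(fx)$ is surjective. It holds at $u$, and hence throughout $U$.

The same argument on $V$ gives $g':B\to B'$. For $x\in W_i$ the two equations say that $h_x$ is the restriction of $g\times g'$. Thus $(g,g')$ preserves each $R_i$ and induces $h$. Uniqueness is clear. ∎

### 2.2 Morphisms

I next look for crowns between which *every* homomorphism $D[\Gamma]\to D[\Gamma']$ lies over $D$. Put $\kappa=2^{|D|+\aleph_0}$. Call a graph *large* if it has no loops and every colouring of its vertices with at most $\kappa$ colours has a monochromatic edge.

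Given large graphs $G_i$ indexed by $i\in\mathbb Z_3$, define a crown $\langle G_0,G_1,G_2\rangle$. Both $A$ and $B$ are the disjoint union of the three *blocks* $G_i$. For $u\in G_i$ and $v\in G_j$,
$$
\begin{aligned}
u\,R_0\,v &\iff u=v\ \text{ or }\ j=i+1,\\
u\,R_1\,v &\iff (j=i\text{ and }u\to v)\ \text{ or }\ j=i-1.
\end{aligned}
$$

**Lemma 3.** If $D$ is rigid, the projection is the only homomorphism $h:D[\langle G_0,G_1,G_2\rangle]\to D$.

*Proof.* For a vertex $v$, let $h_v:U\setminus V\to D$ and $h'_v:V\setminus U\to D$ be given by $x\mapsto h(x,v)$. Suppose that
$$(a_0,b_0)\in R_0,\qquad (a_1,b_1)\in R_1,\qquad h_{a_0}=h_{a_1},\qquad h'_{b_0}=h'_{b_1}.\tag{1}$$
Then the maps $h(-,(a_i,b_i))$ on $W_i$, together with $h_{a_0}$, $h'_{b_0}$ and $h(-,*)$, form an endomorphism of $D$. By rigidity all five are inclusions.

Colour $v$ by $(h_v,h'_v)$. Each $G_i$ has a monochromatic edge $u_i\to v_i$. The pairs $(v_i,v_i)$ and $(u_i,v_i)$ satisfy (1), so $h_{v_i}$ and $h'_{v_i}$ are inclusions.

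Now let $v\in G_i$ be arbitrary. The pairs $(v,v_{i+1})$ and $(v,v_{i-1})$ satisfy (1), so $h_v$ is an inclusion. The pairs $(v_{i-1},v)$ and $(v_{i+1},v)$ satisfy (1), so $h'_v$ is an inclusion. Consequently any pair in $R_0$ and any pair in $R_1$ together satisfy (1), and $h$ is the projection. ∎

**Lemma 4.** Let $(g,g'):\langle G_0,G_1,G_2\rangle\to\langle H_0,H_1,H_2\rangle$ be a morphism. Then $g=g'$, and for some $d\in\mathbb Z_3$ this map restricts to graph homomorphisms $G_i\to H_{i+d}$.

*Proof.* Colour $v\in G_i$ by the blocks containing $gv$ and $g'v$, and take a monochromatic edge $u\to v$. We have $gv\,R_0\,g'v$ and $gu\,R_1\,g'v$. Only one of the two relations holds from a given block to a different one. Hence $gu,gv,g'u,g'v$ all lie in a single block $H_{j(i)}$. It follows that $gu=g'u$, that $gv=g'v$, and that $gu\to gv$. In particular $gu\ne gv$.

A vertex that is $R_0$-related to two distinct vertices of a block lies outside that block. Each $w\in G_{i-1}$ satisfies $w\,R_0\,u$ and $w\,R_0\,v$, so $gw\in H_{j(i)-1}$. Symmetrically, $g'$ maps $G_{i+1}$ into $H_{j(i)+1}$. Therefore $j(i)=i+d$ for a fixed $d$, and both maps send $G_i$ into $H_{i+d}$. Preservation of $R_0$ now gives $g=g'$, and preservation of $R_1$ gives preservation of edges. ∎

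**Lemma 5.** There is a full and faithful functor $G\mapsto G^*$ from graphs to large graphs.

*Proof.* Consider four relations $\rho_1,\dots,\rho_4$ on the set $G\sqcup\kappa^+$: the diagonal of $G$, the edge relation of $G$, the diagonal of $\kappa^+$, and a rigid relation on $\kappa^+$. Let $(n_1,\dots,n_4)=(3,5,7,11)$.

To form $G^*$, start with this set and the edges $\alpha\to\beta$ for $\alpha<\beta<\kappa^+$. For each $(u,v)\in\rho_i$ add a new directed cycle $c_0\to c_1\to\cdots\to c_0$ of length $n_i$, and edges $u\to c_0$ and $v\to c_1$. The result is large, and the construction is functorial and faithful.

Every closed walk stays in one new cycle. Hence a homomorphism $G^*\to H^*$ rotates each new cycle onto one of the same length. Old vertices have two out-neighbours on a common cycle, whereas new vertices have out-degree one, so old vertices go to old vertices. Each rotation must then preserve $\{c_0,c_1\}$, and is trivial. The homomorphism therefore preserves each $\rho_i$. It is the identity on $\kappa^+$, and is induced by its restriction $G\to H$. ∎

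**Proposition 6.** If some rigid $\mathcal C$-set $D$ has a circuit, then $\mathcal C$ is rich.

*Proof.* Let $Z_1$ be the transitive tournament on three vertices, and $Z_2$ the directed path with three edges. Both are rigid, and neither maps to the other. By Lemmas 4 and 5, the functor $G\mapsto\langle G^*,Z_1^*,Z_2^*\rangle$ is full and faithful: a shift $d\neq0$ would give a map between $Z_1$ and $Z_2$. By Lemmas 2 and 3, so is $G\mapsto D[\langle G^*,Z_1^*,Z_2^*\rangle]$. ∎

### 2.3 Supports

For the converse, let $F$ be a full and faithful functor from graphs to $\mathcal C$-sets. Let $I$ and $J$ be the images of a single vertex and a single edge, with source and target maps $s,t:I\to J$. Let $X$ be the image of the complete loopless graph on an infinite set $\Omega$.

The homomorphisms $I\to X$ are distinct maps $v_\alpha$, for $\alpha\in\Omega$. The homomorphisms $J\to X$ are maps $e_{\alpha\beta}$, for $\alpha\ne\beta$, characterised by $e_{\alpha\beta}s=v_\alpha$ and $e_{\alpha\beta}t=v_\beta$. Permutations of $\Omega$ act on $X$ by automorphisms, and permute these indices.

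A finite subset of $\Omega$ *supports* an element of $X$ if every permutation fixing that subset pointwise fixes the element. As $\Omega$ is infinite, finite supports are closed under intersection. Thus $e_{\alpha\beta}(x)$ has a least support, contained in $\{\alpha,\beta\}$. Least supports are equivariant, and $\operatorname{supp}(fy)\subseteq\operatorname{supp}(y)$.

**Proposition 7.** If $\mathcal C$ is rich, then some rigid $\mathcal C$-set has a circuit.

*Proof.* Fix $\alpha\ne\beta$, and give $x\in J$ the support of $e_{\alpha\beta}(x)$. The elements with non-empty support form a closed set. I claim that one component $Z$ of it contains elements $x_1$ and $x_2$ with supports $\{\alpha\}$ and $\{\beta\}$.

Otherwise, define $e:J\to X$ to be $e_{\beta\alpha}$ on the components containing an element of support $\{\beta\}$, and $e_{\alpha\beta}$ elsewhere. This is a homomorphism, because the two maps agree on elements with empty support. Elements of $s(I)$ have support within $\{\alpha\}$, so $es=e_{\alpha\beta}s=v_\alpha$. Elements of $t(I)$ have support within $\{\beta\}$, so $et=e_{\beta\alpha}t=v_\alpha$. But no homomorphism $J\to X$ has $es=et$. This proves the claim. A zigzag from $x_1$ to $x_2$ in $Z$ must also pass through some $x_{12}$ with support $\{\alpha,\beta\}$.

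Take a rigid simple undirected graph $G$, with vertices in $\Omega$, in which $\alpha,\beta,\alpha',\beta'$ is an induced 4-cycle. Orient its edges so that those of the cycle point towards $\beta$ and $\beta'$. Let $D\subseteq X$ be the union of the images of $e_{\gamma\delta}$ over all oriented edges $\gamma\delta$.

*$D$ is rigid.* Since $G$ has no isolated vertices, an endomorphism $h$ of $D$ determines a map $g:G\to\Omega$ by $hv_\gamma=v_{g\gamma}$. Then $he_{\gamma\delta}=e_{g\gamma,g\delta}$ for each oriented edge. The element $he_{\gamma\delta}(x_{12})$ has support $\{g\gamma,g\delta\}$, and every two-element support occurring in $D$ is an edge of $G$. So $g$ is an endomorphism of $G$. Hence $g$, and with it $h$, is the identity.

*$D$ has a circuit.* The set $e_{\alpha\beta}(Z)\cup e_{\alpha\beta'}(Z)$ is connected, since $e_{\alpha\beta}(x_1)=e_{\alpha\beta'}(x_1)$. It lies in the closed set of elements of $D$ whose support meets $\{\alpha,\beta,\beta'\}$. Let $U$ be the component containing it, and define $V$ likewise with $\alpha'$ in place of $\alpha$.

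Neither $\alpha\alpha'$ nor $\beta\beta'$ is an edge. Hence the support of each element of $U\cap V$ contains exactly one of $\beta$ and $\beta'$, and the choice is constant along zigzags. Both choices occur, at $e_{\alpha\beta}(x_2)=e_{\alpha'\beta}(x_2)$ and at $e_{\alpha\beta'}(x_2)=e_{\alpha'\beta'}(x_2)$. ∎

Together, the two propositions give the criterion.

**Theorem 8.** A small category $\mathcal C$ is rich if and only if some rigid $\mathcal C$-set has a circuit.

### 2.4 Related work

The closest result is that of Trnková and Reiterman [24]. It is more explicit than Theorem 8, but is confined to preorders. Sichler [22] and Rosický [20] test universality by the presence of a prescribed small full subcategory. A single non-trivial rigid object is known to suffice for varieties of semigroups [15], and there is a similar result for certain classes of unary algebras mapping to a fixed algebra [1].

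Lemma 5 is a form of the theorem of Hedrlín and Mendelsohn on graphs with a prescribed subgraph [9]. Lemma 3 is in the spirit of sparse incomparability theorems [17]. The idea of finding paths in the image of an edge under a full embedding, used in Proposition 7, appears in Nešetřil and Ossona de Mendez [16] and Eleftheriadis [2].

## 3 Rich Monoids I

The obvious way to merge several sorts into one is to take their product. This is unsuitable here: sorts may be empty, and a generic tuple links elements that were unrelated. I will instead let an element be *live* in at most one sort, and provide finitely many constants onto which everything else retracts.

Let $\mathcal C$ have object set $\mathbb Z_n$. Present it so that the generators include the identities $1_c$, the relations are between non-empty paths, and they include $1_df=f=f1_c$. Throughout this section $f:c\to d$ ranges over the generators.

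Let $T=\mathcal P(\mathbb Z_n)\sqcup\{\top\}$. For a $\mathcal C$-set $Y$, put $Y^+=Y\sqcup T$. Define $\sigma:Y^+\to\mathcal P(\mathbb Z_n)$ by $\sigma(y)=\{c\}$ for $y\in Y(c)$, by $\sigma(A)=A$ for $A\subseteq\mathbb Z_n$, and by $\sigma(\top)=\{0\}$. Give $Y^+$ a constant operation $[A]$ for each $A\in T$, and the operations
$$
\begin{aligned}
t_ix&=\sigma(x)+i &&(i\in\mathbb Z_n),\\
kx&=\top\ \text{ if }0\in\sigma(x), &&\text{and }\{0\}\text{ otherwise},\\
l_cx&=\top\ \text{ if }x\in Y(c), &&\text{and }t_{-c}x\text{ otherwise},\\
fx&=Y(f)(x)\ \text{ if }x\in Y(c), &&\text{and }t_{d-c}x\text{ otherwise}.
\end{aligned}
$$
They act on $T$ in a way that does not depend on $Y$. Let $M_{\mathcal C}$ be the monoid generated by these symbols, subject to the following relations, where $m$ ranges over all its generators.

- **(M1)** The relations of $\mathcal C$.
- **(M2)** $t_it_j=t_{i+j}$, $\ t_0f=t_{d-c}$, $\ t_0l_c=t_{-c}$, $\ t_0k=[\{0\}]$, and $kt_0=k$.
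- **(M3)** $l_df=l_c$; $\ l_em=t_{-e}m$ unless $m$ is an arrow with codomain $e$; and $f1_e=t_{d-c}1_e$ for $e\ne c$.
- **(M4)** $[A]m=[A]$ and $m[A]=[mA]$.

By inspection these hold in every $Y^+$. If $\mathcal C$ is finitely presented, so is $M_{\mathcal C}$.

### 3.1 Morphisms

**Lemma 9.** The functor $Y\mapsto Y^+$ is full and faithful.

*Proof.* A homomorphism $Y_1^+\to Y_2^+$ fixes $T$. It maps $Y_1(c)$ into $Y_2(c)$, as these sets are defined by $l_cx=\top$. It also commutes with the arrows of $\mathcal C$. ∎

**Lemma 10.** Every connected $M_{\mathcal C}$-set $X$ has a retract which is either a quotient of $T$ or isomorphic to some $Y^+$.

*Proof.* By (M4) and connectedness, each $[A]$ takes a single value in $X$, which I also write $A$. This defines a homomorphism $T\to X$. Let $T'$ be its image.

Suppose first that $\top=\{0\}$ in $X$. On $T'$, the operation $t_0$ is then the identity, $k$ is constant, and $f$ and $l_c$ act as $t_{d-c}$ and $t_{-c}$. Put $r(x)=t_0x$ if this lies in $T'$, and $r(x)=\varnothing$ otherwise. We have $t_ix\in T'$ iff $t_0x\in T'$, and $t_i\varnothing=\varnothing$. So (M2) and (M4) show that $r$ is a retraction onto $T'$.

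Suppose now that $\top\ne\{0\}$. Then $t_0$ moves $\top$, so no value of any $t_i$ equals $\top$. The operations $kt_{-i}$ separate the subsets of $\mathbb Z_n$. Hence $T\to X$ is injective. Extend $\sigma$ from $T$ to $X$ by
$$\sigma(x)=\{i: kt_{-i}x=\top\}.$$
By (M2), applying $t_i$, $f$ or $l_c$ translates $\sigma$ by $i$, $d-c$ or $-c$ respectively, and $\sigma(kx)=\{0\}$.

Say that $x$ is *live at $c$* if $l_cx=\top$. In that case $t_{-c}x=t_0\top=\{0\}$. So $t_ix=\{c+i\}$ for all $i$, and $\sigma(x)=\{c\}$; in particular $c$ is unique. By (M3), $mx$ is live at $e$ iff $m$ is an arrow $c\to e$ and $x$ is live at $c$. Thus no element of $T$ is live.

Let $Y(c)$ consist of the elements that are live at $c$ and fixed by $1_c$. By (M1) this is a $\mathcal C$-set. By (M2), (M3) and the formula for $t_ix$, the subset $Y\cup T$ of $X$ carries exactly the operations of $Y^+$. Define
$$r(\top)=\top,\qquad r(x)=1_cx\ \text{ if $x$ is live at $c$},\qquad r(x)=\sigma(x)\ \text{ otherwise}.$$
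This fixes $Y^+$ and preserves $\sigma$. It remains to see that it commutes with each generator $m$.

The constants are immediate. We have $kx=\top$ iff $0\in\sigma(x)$ iff $k\,r(x)=\top$. We have $l_cx=\top$ iff $r(x)\in Y(c)$ iff $l_c\,r(x)=\top$. If $x$ is live at $c$, then $r(fx)=1_dfx=f1_cx=f\,r(x)$.

In all remaining cases $mx$ is neither live nor $\top$; for $m=f$, note that $1_d$ fixes $fx$ but moves $\top$. Then $r(mx)=\sigma(mx)=m\,r(x)$, by the rules for $\sigma$ above. ∎

**Theorem 11.** The monoid $M_{\mathcal C}$ is rich if and only if $\mathcal C$ is. Each connected rigid $M_{\mathcal C}$-set is either a quotient of $T$, or isomorphic to $Y^+$ for a rigid $Y$.

*Proof.* The second assertion, and the 'if' part of the first, follow from Lemmas 9 and 10.

If $M_{\mathcal C}$ is rich, Theorem 8 gives a rigid $M_{\mathcal C}$-set with a circuit. The component containing the circuit is again rigid. A closed subset of this component that contains a constant is the whole component, so it cannot be a member of a circuit. Hence the component is some $Y^+$, with $Y$ rigid, and the circuit lies in $Y$. Steps between elements of $Y$ come only from arrows of $\mathcal C$, so it is a circuit of the $\mathcal C$-set $Y$. Theorem 8 applies again. ∎

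### 3.2 Related work

Pultr and Sichler studied rich monoids generated by two idempotents [18]. Gregor showed that every rich monoid is a submonoid of one that is not rich [6], and constructed an infinite minimal rich monoid [7]. These results already indicate that the methods used for preorders do not carry over.

## 4 Rich Categories II

Theorem 8 places no bound on the size of the rigid functor. I will now show that the existence of such a functor can depend on the size of the continuum.

### 4.1 Colourings

A *stream* is an element of $2^\omega$, and $\mathrm{tl}$ deletes its first bit. A *point* is a pair of streams. A *constraint* is a tuple of points of one of three types. A *colour* is a natural number, written $3n+r$ with $r\in\{0,1,2\}$. Each type $i$ has a set $K_i$ of permitted tuples of colours $(3n_j+r_j)_j$:

| $i$ | constraints of type $i$ | condition defining $K_i$ |
|---|---|---|
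| 1 | $(x,y),(x',y')$, where $x(0)\ne y'(0)$ | not $r_1=r_2\ne2$ |
| 2 | $(x,y),(\mathrm{tl}\,x,\mathrm{tl}\,y)$ | if $r_2=2$ then $r_1=2$ |
| 3 | $(x,y),(x,y'),(x',y),(x,x'),(y,y')$ | if $r_4=r_5=2$ then not $n_1=n_2=n_3$ |

Let $Z$ be a set of streams closed under $\mathrm{tl}$. A *solution on $Z$* is a map $\varphi:Z^2\to\mathbb N$ that takes every constraint of type $i$ with streams in $Z$ into $K_i$.

**Lemma 12.** There is a solution on $Z$ if and only if $|Z|\le\aleph_1$.

*Proof.* Write $\varphi=3n+r$. If $|Z|\le\aleph_1$, well-order $Z$ with countable initial segments, and choose injections $j_x:\{y:y\preceq x\}\to\mathbb N$. Put
$$
r(x,y)=\begin{cases}x(0)&x=y\\2&x\ne y,\end{cases}
\qquad
n(x,y)=\begin{cases}2j_x(y)&y\preceq x\\2j_y(x)+1&x\prec y.\end{cases}
$$
Types 1 and 2 are satisfied. In type 3, $r_4=r_5=2$ means that $x\ne x'$ and $y\ne y'$. An even common value of $n_1,n_2,n_3$ would give $y=y'$, and an odd one would give $x=x'$.

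Conversely, take a solution. Type 1, with both points equal, gives $r(x,y)=2$ whenever $x(0)\ne y(0)$. Type 2 extends this to all $x\ne y$. By type 3, each point $(x,y)$ is then the only one with its value of $n$ either in its row $Z\times\{y\}$ or in its column $\{x\}\times Z$.

A row or column contains only countably many points that are unique in it. Suppose that $|Z|>\aleph_1$, and take $Z'\subseteq Z$ of size $\aleph_1$. At most $\aleph_1$ points of $Z\times Z'$ are unique in their rows, so some $x$ is the first coordinate of none of them. All points of $\{x\}\times Z'$ are then unique in their column, a contradiction. ∎

The sets $K_i$ are definable in Presburger arithmetic. By the theorem of Ginsburg and Spanier [5], each is therefore a finite union of *linear sets*
$$L=b+\mathbb Ng^{1}+\dots+\mathbb Ng^{\ell},$$
whose *base* $b$ and *periods* $g^1,\dots,g^\ell$ are tuples of natural numbers. Fix such decompositions, keeping the linear sets of different types distinct. Let also $K_0=\mathbb N$, regarded as a single linear set of type 0, with base $0$ and period $1$.

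### 4.2 The category

The category $\mathcal H$ has the following objects, where $0\le i\le3$ and $L$ ranges over the chosen linear sets:
$$B\ \text{(bits)},\quad R\ \text{(streams)},\quad P_i\ \text{(labels)},\quad E_i\ \text{(cells)},\quad N_L\ \text{(counters)},\quad S\ \text{(tags)},\quad Q\ \text{(marks)}.$$
Write $N_0$ for the counter sort of type 0. The generators are:

- $\mathrm{hd}:R\to B$, $\ \mathrm{tl}:R\to R$, and $\mathrm{fst},\mathrm{snd}:P_0\to R$;
- $p_j:P_i\to P_0$, $\ p_j:E_i\to E_0$ and $p_j:N_L\to N_0$, for $i\ge1$, each $L$ of type $i$, and each position $j$ in a constraint of type $i$;
- $\mathrm{lab}:E_i\to P_i$ and $\mathrm{tag}:E_i\to S$;
- $\mathrm{in}:P_i\to N_L$, $\ s_g:N_L\to N_L$ and $\mathrm{out}:N_L\to E_i$, for each $L$ of type $i$ and each period $g$ of $L$, the one on $N_0$ being written $s$;
- $\tau:c\to c$ for each object $c\ne Q$;
- $\mu:Q\to S$, and $z:c\to Q$ for each object $c$;
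- $w:B\to c$ for each object $c\notin\{B,S,Q\}$. By convention $w:B\to B$ is the identity.

Writing $x_j=\mathrm{fst}\,p_j$ and $y_j=\mathrm{snd}\,p_j$, the relations are:

- **(H1)** $\tau^2=1$, and $\tau$ commutes with every generator that has neither domain nor codomain $Q$.
- **(H2)** On $P_1$: $\ \mathrm{hd}\,x_1=\tau\,\mathrm{hd}\,y_2$. On $P_2$: $\ x_2=\mathrm{tl}\,x_1$ and $y_2=\mathrm{tl}\,y_1$. On $P_3$: $\ x_1=x_2=x_4$, $\ y_1=y_3=x_5$, $\ x_3=y_4$ and $y_2=y_5$.
- **(H3)** $\mathrm{lab}\,p_j=p_j\,\mathrm{lab}$ and $\mathrm{tag}\,p_j=\mathrm{tag}$.
- **(H4)** $zm=z$ for every generator $m$, and $\tau\mu z=\mu z$.
- **(H5)** $\mathrm{lab}\;\mathrm{out}\;\mathrm{in}=1$, $\ \mathrm{lab}\;\mathrm{out}\,s_g=\mathrm{lab}\;\mathrm{out}$, and $\mathrm{tag}\;\mathrm{out}=\mu z$. For $L$ of positive type with base $b$, also
$$p_j\,\mathrm{out}=\mathrm{out}\,p_j,\qquad p_j\,\mathrm{in}=s^{b_j}\,\mathrm{in}\,p_j,\qquad p_js_g=s^{g_j}p_j.$$
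- **(H6)** $\mathrm{tag}\,w=\mu z$, and $mw=w\tau^{\varepsilon(m)}$ for every generator $m\ne w$ with domain and codomain outside $\{S,Q\}$. Here $\varepsilon(m)=1$ if $m$ is $\tau$, or is $p_2$ on a sort of type 1. Otherwise $\varepsilon(m)=0$.

This is a finite presentation. The counters serve only to generate an infinite family of arrows. For each $k\in K_i$, choose a linear set containing $k$ and an expression $k=b+m_1g^1+\dots+m_\ell g^\ell$. Put
$$c_k=\mathrm{out}\;s_{g^1}^{m_1}\cdots s_{g^\ell}^{m_\ell}\;\mathrm{in}\ :\ P_i\to E_i.$$
Then (H4) and (H5) give
$$\mathrm{lab}\,c_k=1,\qquad \mathrm{tag}\,c_k=\mu z,\qquad p_jc_k=c_{k_j}p_j.\tag{2}$$

The design is as follows. The involution $\tau$ would be an endomorphism of every $\mathcal H$-set, were it not for the marks. A mark can always be moved to the constant mark $z$, but the cells carrying its tag must then move too. The cells guaranteed to be available are the values of the $c_k$, and a coherent choice among them is a solution of the colouring problem. The arrows $w$ ensure that making $\tau$ trivial creates a constant endomorphism.

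### 4.3 Morphisms

**Lemma 13.** Let $X$ be a rigid $\mathcal H$-set, and suppose that CH holds or that $|X|\le\aleph_1$. Then $X$ is empty, or terminal, or consists of one tag and one mark.

*Proof.* If $X$ has no bits, then it has only tags and marks, since every other object has an arrow to $B$. Given any element $\xi$, sending all tags to $\mu z\xi$ and all marks to $z\xi$ is an endomorphism. So $X$ is empty or has just these two elements.

If $\tau$ fixes a bit $b$, then by (H4) and (H6) the elements $wb$, $\mu zb$ and $zb$ form a subfunctor with one element of each sort. As $X$ retracts onto it, $X$ is terminal.

Suppose finally that $X(B)$ is non-empty and that $\tau$ fixes no bit. I will construct an endomorphism $h$ that acts as $\tau$ on bits, contradicting rigidity.

Choose $\beta:X(B)\to\{0,1\}$ with $\beta\tau=1-\beta$. Each $\rho\in X(R)$ determines the stream $n\mapsto\beta(\mathrm{hd}\;\mathrm{tl}^n\rho)$. These streams form a set $Z$ that is closed under $\mathrm{tl}$ and has size at most $\aleph_1$. Let $\varphi$ be a solution on $Z$. A label in $X(P_0)$ determines a point, and by (H2) a label in $X(P_i)$, for $i\ge1$, determines a constraint of type $i$. So $\varphi$ assigns to each $p\in X(P_i)$ an element $\varphi(p)\in K_i$, with $\varphi(p_jp)=\varphi(p)_j$.

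Call a tag *symmetric* if $\tau$ fixes it, and a cell symmetric if its tag is. Choose one tag from each two-element orbit of $\tau$. For an asymmetric cell $e$, let $\bar e$ be whichever of $e$ and $\tau e$ has a chosen tag, and put $k(e)=\varphi(\mathrm{lab}\,\bar e)$. By (H1) and (H3),
$$k(\tau e)=k(e),\qquad k(p_je)=k(e)_j.\tag{3}$$
Define $h$ as follows.

- On $B$, $R$, $P_i$, $N_L$ and symmetric cells, $h=\tau$.
- On an asymmetric cell, $h(e)=\tau\,c_{k(e)}\,\mathrm{lab}\,e$.
- On a tag, $h(t)=t$ if $t$ is symmetric, and $h(t)=\mu zt$ otherwise.
- On a mark, $h(q)=q$ if $\mu q$ is symmetric, and $h(q)=zq$ otherwise.

I check that $h$ commutes with each generator.

1. For generators among $B$, $R$, $P_i$ and $N_L$ this is (H1). The same applies to $\mathrm{out}$ and $w$, because the cells they produce are symmetric.
2. On cells, $p_j$ and $\tau$ preserve and reflect symmetry. So $h$ commutes with $\mathrm{lab}$, $p_j$ and $\tau$ by (H1) in the symmetric case, and by (H1), (H3), (2) and (3) in the asymmetric case.
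3. Both $\mathrm{tag}\,h(e)$ and $h(\mathrm{tag}\,e)$ equal $\mathrm{tag}\,e$ if $e$ is symmetric. Otherwise both equal $\mu ze$, by (2) and (H4).
4. For any $\xi$, the tag $\mu z\xi$ is symmetric, so $h(z\xi)=z\xi$. Also $z\,h(\xi)=z\xi$ by (H4), since $h(\xi)$ is obtained by applying an arrow to $\xi$.
5. For $\mu$, and for $\tau$ on tags, the symmetric case is trivial. In the asymmetric case both sides are given by $\mu z$, by (H4).

Thus $h$ is an endomorphism, and it moves every bit. ∎

### 4.4 A rigid functor

I now define one particular $\mathcal H$-set $X$. Its bits are $0$ and $1$, exchanged by $\tau$. Its tags are $+$, $-$ and $o$, with $\tau$ exchanging the first two and fixing the third. Its marks are $q_+$ and $q_o$, with $\mu q_+=+$ and $\mu q_o=o$. The arrow $z$ is constantly $q_o$.

Each other sort contains two *special* elements $w0$ and $w1$, on which the generators act as (H6) prescribes. It also contains the following *ordinary* elements.

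- In $R$, $P_0$ and $P_i$ ($i\ge1$): all streams, points, and constraints of type $i$, with the evident operations. Here $\tau$ complements every bit.
- In $N_L$, for $L$ of type $i$: the pairs $(p,k)$ with $p$ an ordinary label in $P_i$ and $k\in L$.
- In $E_i$: the pairs $(p,k)$ with $k\in K_i$, and the pairs $(p,+)$ and $(p,-)$, for $p$ an ordinary label in $P_i$.

On these pairs the operations are
$$
\begin{gathered}
\mathrm{in}\,p=(p,b),\qquad s_g(p,k)=(p,k+g),\qquad \mathrm{out}(p,k)=(p,k),\\
p_j(p,k)=(p_jp,k_j),\qquad \tau(p,k)=(\tau p,k),\qquad \mathrm{tag}(p,k)=o,\\
p_j(p,\pm)=(p_jp,\pm),\qquad \tau(p,\pm)=(\tau p,\mp),\qquad \mathrm{tag}(p,\pm)=\pm,
\end{gathered}
$$
and $\mathrm{lab}$ is the first projection. The relations hold on ordinary elements by construction. They hold on special elements because the two sides of each relation not involving $S$ or $Q$ have the same total $\varepsilon$ modulo 2, and special cells have tag $o$.

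One symmetry must still be broken. Let $p^\circ$ be the constraint of type 2 whose streams are all constantly $0$. Delete the cells $(p^\circ,+)$ and $(\tau p^\circ,-)$ from $E_2$. No remaining element is sent to either of them, so $X$ is still an $\mathcal H$-set. Note that every colouring satisfies $p^\circ$, as its two points coincide.

**Lemma 14.** $X$ has a circuit. If CH fails, $X$ is rigid.

*Proof.* Take distinct points $p$ and $p'$. Let $U$ be the set of elements that some arrow sends to the cell $(p,+)$, and let $V$ be the corresponding set for $(p',+)$. Both are closed and connected.

A generator produces an asymmetric cell only when it is $\tau$ or $p_j$, applied to an asymmetric cell. Hence $U\cap V$ consists of asymmetric cells in $E_1$, $E_2$ and $E_3$, and each of its components has the form $\{e,\tau e\}$. It contains two distinct cells of type 3 with tag $+$: those whose last two points are $p,p'$ and $p',p$. These lie in different components, so $(U,V)$ is a circuit.

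Now suppose that CH fails, and let $h$ be an endomorphism. On bits $h=\tau^\eta$ for some $\eta\in\{0,1\}$. If $x$ is a non-constant stream, the successive bits of $h(x)$ are those of $\tau^\eta x$. A special stream has constant bits, so $h(x)=\tau^\eta x$. The same holds for constant streams, which are tails of non-constant ones. Ordinary labels are determined by their streams, so $h=\tau^\eta$ on them too.

The tag $h(+)=\mu\,h(q_+)$ is either $+$ or $o$. Suppose it is $o$. Then $h(p,+)=(\tau^\eta p,\varphi(p))$ for some $\varphi(p)\in K_i$, whenever the cell $(p,+)$ is present. As $h$ commutes with $p_j$, we have $\varphi(p_jp)=\varphi(p)_j$. So the restriction of $\varphi$ to points satisfies every constraint other than $p^\circ$, and it satisfies $p^\circ$ automatically. It is a solution on $2^\omega$, contradicting Lemma 12.

Therefore $h(+)=+$, and $h(p,+)=(\tau^\eta p,+)$. The cell $(\tau p^\circ,+)$ is present and $(p^\circ,+)$ is not, so $\eta=0$. Thus $h$ fixes the bits, the ordinary streams and labels, the cells with tag $+$, and the mark $q_+$. These generate $X$. ∎

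A rich category has infinitely many non-isomorphic rigid functors, as there are infinitely many non-isomorphic rigid graphs. Lemmas 13 and 14, with Theorem 8, therefore give the following.

**Theorem 15.** The finitely presented category $\mathcal H$ is rich if and only if CH fails.

### 4.5 Related work

The counting argument in Lemma 12 is Sierpiński's characterisation of CH by decompositions of the plane [23]. Formulations by monochromatic right angles were studied by Erdős and Komjáth [4]. The first two types of constraint are added so that the colouring itself detects when two streams differ, which an equation cannot express.

## 5 Rich Monoids II

It remains to apply §3 to the category of §4.

**Theorem 16.** There is a finitely presented monoid $M$ with the following properties.

1. If CH fails, then $M$ is rich.
2. If CH holds, then there are only finitely many rigid $M$-sets up to isomorphism, all of them finite. In particular $M$ is not rich.
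3. In either case, every rigid $M$-set of cardinality at most $\aleph_1$ is finite.

*Proof.* Take $M=M_{\mathcal H}$. Part 1 follows from Theorems 11 and 15.

For parts 2 and 3, the components of a rigid $M$-set are rigid and pairwise non-isomorphic. By Theorem 11, each is a quotient of the finite set $T$, or is $Y^+$ for a rigid $\mathcal H$-set $Y$. Under either hypothesis Lemma 13 leaves three possibilities for $Y$, all finite. ∎

Equivalently, there is a variety with finitely many unary operations and finitely many identities whose alg-universality is equivalent to $2^{\aleph_0}>\aleph_1$. This limits the form that any characterisation of richness can take.

**Corollary 17.** If ZFC is consistent, there is no formula $\psi$ of second-order arithmetic for which ZFC proves that a finite presentation satisfies $\psi$ exactly when it presents a rich monoid.

*Proof.* Start with a model in which CH fails, and force with the countable partial functions from $\omega_1$ to $2^\omega$. This adds no reals and makes CH true [13, Ch. 15]. The truth of $\psi$ at the presentation of $M$ is unchanged, but $M$ ceases to be rich. ∎

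The corollary covers every condition that quantifies only over elements, subsets, congruences and countable actions of the monoid, in any alternation. Likewise, ZFC cannot prove Theorem 8 with its witness restricted to cardinality at most $\aleph_1$.

Theorem 8 applies to finite categories, but Corollary 17 says nothing about them. I do not know whether richness of a finite monoid is decidable from its multiplication table.

## 6 Other related work

Set theory has long had a place in the study of full embeddings. Whether an alg-universal category contains every concrete category depends on measurable cardinals [19]. That question concerns the strength of alg-universality, and has the same answer for all alg-universal categories. Theorem 16 concerns whether one explicitly presented variety is alg-universal at all. In this respect it is closer to Shelah's solution of the Whitehead problem [21], though the proofs are unrelated.

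Eleftheriadis has characterised the alg-universal slices of the category of undirected graphs by four subgraphs [3]. Lemma 2 also concerns a slice, namely that over $D$. It is Lemma 3 which carries the embedding out of the slice and into the whole functor category.
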